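\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Kap}{\operatorname{cap}}

\title{Space-Time Trade-offs Beyond Stacks:\\ Convex Polyhedra, Voronoi Diagrams and Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memory-constrained algorithm reads its input from read-only memory and may write only to a few variables. In this setting, the known algorithms for Voronoi diagrams and three-dimensional convex hulls have a quadratic time-space product. We introduce \emph{compressed conflict lists}, a technique that brings this product down to nearly linear when the input comes with a suitable adjacency structure.

We compute the intersection of $k$ convex polyhedra in $\R^3$, the convex hull of their union, or the merge of $k$ planar Voronoi diagrams, in $O(n\log^7 n)$ expected time with $O(k\log n)$ variables. For a constant number of polyhedra we also obtain $O(n^{1+O(1/\log p)})$ expected time with $O(p\log_p n)$ variables, for any $2\le p\le n$. In particular, two convex polyhedra can be intersected in optimal linear expected time with $O(n^\varepsilon)$ variables. For the convex hull, the workspace is optimal up to polylogarithmic factors: any algorithm with $S$ bits needs $\Omega(n\sqrt{k/S})$ time.

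We also show that the compressed stack technique of Barba et al.\ cannot be extended to deques, as they had expected, or to search trees. Listing a binary tree in breadth-first order takes linear time with a single queue, but every algorithm for it has time-space product $\Omega(n^2)$.
\end{abstract}

\section{Introduction}

Many linear-time geometric algorithms use as much working memory as their input occupies. This is a problem when the device is small, when writing is expensive, or when the data is shared and may not be changed. It is therefore natural to ask which of these algorithms remain fast when only a few variables can be written.

Barba, Korman, Langerman, Sadakane and Silveira~\cite{stack} gave the first general answer. If the only large structure of a linear-time algorithm is a stack, their \emph{compressed stack} runs it in $O(n^{1+1/\log p})$ time with $O(p\log_p n)$ variables. Their applications are planar problems that are solved by one scan along a chain. They expected the technique to extend to deques, and asked whether trees and more complex structures can be compressed too.

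We show that no such extension exists in general, already for a queue. Progress on richer structures must therefore use what the structure contains. Our main result does this for the hierarchy of \emph{conflict lists} built by random sampling algorithms~\cite{cs}, the standard tool for Voronoi diagrams and three-dimensional convex hulls.

\textbf{Compressed conflict lists.}
The input is a set of points in $\R^3$, together with a graph on them in which every linear function has at most $k$ local maxima. The main example is the union of the edge graphs of $k$ convex polyhedra. We report the convex hull in $O(n\log^7 n)$ expected time with $O(k\log n)$ variables.

The conflict list of a plane is the set of points above it. We represent the list by its local maxima alone, and recover the other points by walking in the graph. A subproblem of any size then fits in $O(k)$ variables. The difficulty is that the representation of a subproblem can be derived only from a subproblem that contains it. Subproblems must thus be nested, and the usual nested recursion loses a constant factor at each level. We avoid this loss by drawing all levels from one hierarchy of samples and bounding the size of the resulting overlay. Table~\ref{tab} lists the results.

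\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
Problem & Space & Expected time & Notes\\ \hline
Hull or intersection of $k$ polyhedra & $O(k\log n)$ & $O(n\log^7 n)$ & Th.~\ref{th:main}, \ref{th:int}\\
\quad for constant $k$ & $O(p\log_p n)$ & $O(n^{1+O(1/\log p)})$ & Th.~\ref{th:trade}, \ref{th:int}\\
\quad for constant $k$ & $O(n^\varepsilon)$ & $O(n)$ & Th.~\ref{th:trade}, \ref{th:int}\\
Merging $k$ Voronoi diagrams & $O(k\log n)$ & $O(n\log^7 n)$ & Th.~\ref{th:vor}\\
Delaunay repair, $r$ illegal edges & $O((r+1)\log n)$ & $O(n\log^7 n)$ & Th.~\ref{th:rep}\\ \hline
Hull of $k$ polyhedra & $S$ bits & $\Omega(n\sqrt{k/S})$ & Th.~\ref{th:lowhull}\\
Breadth-first order of a binary tree & $S$ bits & $\Omega(n^2/S)$ & Th.~\ref{th:queue}
\end{tabular}
\caption{Results of this paper. Space is counted in variables, except in the last two rows.}
\label{tab}
\end{table}

\textbf{Applications.}
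The technique gives small-workspace counterparts of two classical linear-time results: Chazelle's intersection of convex polyhedra~\cite{chazelle} and Kirkpatrick's merging of Voronoi diagrams~\cite{kirk}. It also turns a triangulation with few illegal edges into the Delaunay triangulation. To our knowledge, no algorithm with a subquadratic time-space product was known for any of these problems.

\textbf{Paper organization.}
Section~\ref{sec:prelim} describes the model and earlier work, and Section~\ref{sec:tech} introduces the technique. Section~\ref{sec:small} proves the main theorem, and Section~\ref{sec:large} gives the trade-off for larger workspaces. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:app} the applications.

\section{Preliminaries and related work}\label{sec:prelim}

\subsection{Model of computation}

We use the limited workspace model~\cite{amrw,survey}. The input is read-only and allows random access. A \emph{variable} holds $O(\log n)$ bits, a pointer, or a number defined by a bounded-degree expression in $O(1)$ input numbers. The output is a write-only stream. Random bits that are needed twice must be stored in the workspace. Our algorithms are always correct, their space bounds hold in the worst case, and their time bounds hold in expectation.

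A graph is given by doubly linked adjacency lists, with pointers between the two copies of each edge. Polyhedra and triangulations are given as doubly connected edge lists, whose records are stored in arrays. A facet of a hull is reported as a triple of vertex indices. Each facet is reported once, in any order.

\subsection{Previous work on our applications}

\begin{description}
\item[Convex polyhedra] Muller and Preparata~\cite{mp} intersect two convex polyhedra in $O(n\log n)$ time. Chazelle~\cite{chazelle} achieved linear time, both for the intersection and for the hull of the union, and Chan~\cite{chan} simplified the algorithm. These methods use linear workspace. Gift wrapping needs little workspace, but it scans the whole input for each facet.

\item[Voronoi diagrams] Asano et al.~\cite{amrw} report a Voronoi diagram in $O(n^2)$ time with $O(1)$ variables. Korman et al.~\cite{korman} gave a randomized trade-off, and Banyassady et al.~\cite{bany} obtained $O((n^2/s)\log s)$ deterministic time with $s$ variables. These algorithms accept unstructured points, and they gain nothing if the diagrams of two halves of the input are given.

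\item[Lower bounds] Sorting has a quadratic time-space product~\cite{bc,beame}. The same bound follows for reporting the hull of a planar point set in order~\cite{survey}.
\end{description}

\subsection{Comparison with existing techniques}

We build on several known ideas. Divide-and-conquer by random sampling is due to Clarkson and Shor~\cite{cs}, and nested samples are treated at length by Mulmuley~\cite{mul}. Korman et al.~\cite{korman} use sampling in small workspace, but they find conflicts by scanning the input. Finding conflicts by walking on a polyhedron appears in work of Chazelle, Liu and Magen~\cite{clm} and of Chazelle and Mulzer~\cite{cm}. The sample-and-walk step of Lemma~\ref{lem:fast} follows~\cite{clm}. Our traversal without marks is the reverse search of Avis and Fukuda~\cite{af}.

Kaplan, Ramos and Sharir~\cite{krs} studied the overlay of the diagrams that arise in a randomized incremental construction. Our Lemma~\ref{lem:count} is in that spirit, but it must also count the auxiliary cuts that the recursion creates. The lower bounds follow the method of Borodin and Cook~\cite{bc}. The first of them counts coincidences as in lower bounds for finding collisions~\cite{dinur}.

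\subsection{Graphs with few peaks}

Let $V\subset\R^3$ be a set of at least four points, no four of them coplanar, and let $\Gamma$ be a graph on $V$. We write $n$ for the total number of vertices and edges. The \emph{weight} of a vertex is $\omega(v)=1+\deg(v)$, and the weight of a set is the sum of the weights of its members. Put $W=\omega(V)$, so that $n\le W\le 2n$.

A direction $u$ is \emph{generic} if the values $\langle u,v\rangle$, $v\in V$, are distinct. A \emph{peak} in direction $u$ is a vertex whose value exceeds that of all its neighbors. We say that $\Gamma$ \emph{has at most $k$ peaks} if it has at most $k$ in every generic direction. The graph of a convex polyhedron has one peak.

We represent directions by the points of the six faces of a cube, and treat one face $D$ at a time. In suitable coordinates, $D$ is a rectangle of points $x=(x_1,x_2)$, and each $v\in V$ defines an affine function
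\[
h_v(x)=\langle(x_1,x_2,1),v\rangle .
\]
At any $x$, at most three of these functions take the same value. The \emph{envelope} of a set $R\subseteq V$ is $\max_{v\in R}h_v$. Its \emph{diagram} is the subdivision of $D$ into the convex regions where one function is largest. It has size $O(|R|)$, and at most three of its edges meet at a point. The facets of $\conv V$ with outer normal in $D$ correspond to the points where three functions attain the envelope of $V$.

To break ties, let $z$ be the center of $D$. For an infinitesimal $\delta>0$ put
\[
x^*=x+\delta(z-x)+(\delta^2,\delta^3).
\]
This is a generic direction in the interior of $D$, and it lies on none of the lines that we consider. We write $v\succ_x w$ if $h_v(x^*)>h_w(x^*)$. This order can be evaluated in constant time, and it refines the order by $h_v(x)$. A \emph{peak at $x$} means a peak in direction $x^*$.

\section{Compressed conflict list technique}\label{sec:tech}

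\subsection{Traversing a cap}

For $x\in D$ and $t\in V$, define the \emph{cap} $\Kap(x,t)=\{v\in V: h_v(x)>h_t(x)\}$.

\begin{lemma}\label{lem:cap}
Given the peaks at $x$ that belong to $C=\Kap(x,t)$, we can enumerate $C$ in $O(1+\omega(C))$ time with $O(1)$ further variables.
\end{lemma}
\begin{proof}
If $w\in C$ is not a peak, its \emph{parent} is the first neighbor $v$ in its adjacency list with $v\succ_x w$. The parent also lies in $C$. This defines a spanning forest of $C$ whose roots are the given peaks. We traverse each tree depth first.

At a vertex $v$ we go through its neighbors $w$ in list order. If $w\in C$ and $v\succ_x w$, we scan the list of $w$ backwards from $v$, until we meet another neighbor that is $\succ_x w$ or reach the start of the list. The vertex $w$ is a child of $v$ exactly in the second case. For a fixed $w$ these scans overlap only at their ends, so together they cost $O(\deg w)$. To return from $w$, we find its parent in $O(\deg w)$ time and resume at the other copy of that edge. No stack is needed.
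\end{proof}

\subsection{Cells}

A \emph{cell} is a closed trapezoid $\tau\subseteq D$ of positive area with vertical bases, together with a vertex $t\in V$ called its \emph{floor}. One base may shrink to a point. The \emph{conflict list} of the cell is
\[
K(\tau)=\{v: h_v>h_t\text{ somewhere in }\tau\},
\]
and its \emph{size} is $m(\tau)=\omega(K(\tau))$. Since the functions are affine, $K(\tau)$ is the union of the caps $\Kap(x,t)$ at the corners $x$ of $\tau$.

Let $Z(\tau)$ be the set of vertices $v$ with $h_v=h_t$ at some corner. It has at most nine members, including $t$. Put $K^+(\tau)=K(\tau)\cup Z(\tau)$. This set consists of the vertices with $h_v\ge h_t$ somewhere in $\tau$. In particular, it contains every vertex that attains the envelope of $V$ at a point of $\tau$.

The \emph{record} of a cell consists of $\tau$, $t$, $Z(\tau)$ and the peaks in the caps at its corners. It takes $O(k)$ variables. By Lemma~\ref{lem:cap}, the record lets us enumerate $K(\tau)$ in $O(1+m(\tau))$ time. We avoid repetitions by listing each vertex only at the first corner whose cap contains it.

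\textbf{Refinement.}
Let $t\in R\subseteq V$. To \emph{refine} $\tau$ by $R$, we restrict the diagram of $R$ to $\tau$ and cut each region by vertical segments through its corners. We call these segments \emph{walls}. The resulting $O(|R|)$ trapezoids are the \emph{children} of $\tau$. The floor of a child is the member of $R$ that is largest on it. Refinement takes $O(|R|\log(|R|+1))$ time and $O(|R|)$ variables.

On a child $\tau'$, the new floor is at least as high as the old one. Hence
\[
K(\tau')\subseteq K(\tau)\qquad\text{and}\qquad K^+(\tau')\subseteq K^+(\tau).
\]
Every side of a cell lies on a side of $D$, on a line $h_v=h_w$, or on the vertical line through the intersection of two such lines. So a trapezoid is described by $O(1)$ indices, however deep the recursion is.

\begin{lemma}\label{lem:child}
Given the record of $\tau$ and a child $\tau'$, we can compute the record of $\tau'$ in $O(1+m(\tau))$ time with $O(k)$ variables.
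\end{lemma}
\begin{proof}
The peaks that we need lie in $K(\tau')\subseteq K(\tau)$. We enumerate $K(\tau)$ and test each vertex against its neighbors, at each corner of $\tau'$. The set $Z(\tau')$ is contained in $K(\tau)\cup Z(\tau)$, so it is found in the same pass.
\end{proof}

\textbf{Reporting.}
Both of our algorithms traverse a tree of cells. The root is $D$ with an arbitrary floor $v_0$, and its record is found by one scan of $\Gamma$. At a leaf $\tau$ we find all points $x\in\tau$ where three functions attain the envelope of $V$. We report the corresponding facet if $x^*\in\tau$ and no earlier face of the cube contains its normal. The leaves tile $D$, so $x^*$ lies in exactly one of them, and that leaf also contains $x$. Thus every facet is reported exactly once.

\section{Near-linear time with $O(k\log n)$ variables}\label{sec:small}

If each cell drew its own sample, we could only show that the total size of the cells grows by at most a constant factor per level. Over $\log n$ levels this gives a polynomial loss. We instead refine all cells of one level by the same global sample. Throughout this section, $n$ is larger than a suitable constant.

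\subsection{The samples}

Let $\lambda=2\lceil5\log_2 n\rceil$ and $L=8\lambda$. Choose a prime $q\in[W,2W]$; random trials with trial division find one in $o(n)$ expected time. Choose also a random polynomial $g$ of degree less than $\lambda$ modulo $q$. Applied to the indices of the vertices, $g$ gives $\lambda$-wise independent values in $\{0,\dots,q-1\}$. It is stored in $O(L)$ variables and evaluated in $O(L)$ time.

Put $R_0=\{v_0\}$, and for $j\ge1$ put
\[
y_j(v)=\frac{2^jL\,\omega(v)}{W},\qquad R_j=\{v_0\}\cup\{v: g(v)<q\,y_j(v)\}.
\]
These sets are nested. Let $J$ be the least integer with $2^JL\ge W$, so that $R_J=V$. The event $g(v)<q\,y_j(v)$ has probability between $\min\{1,y_j(v)\}$ and $2y_j(v)$.

\begin{lemma}\label{lem:net}
With probability at least $1/2$, the following hold for all $0\le j\le J$ and all sets $X$ obtained by intersecting $V$ with an open halfspace.
\begin{enumerate}
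\item[(a)] If $X\cap R_j=\emptyset$, then $\omega(X)\le W/2^j$.
\item[(b)] $|X\cap R_j|=O(L+2^jL\,\omega(X)/W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, let $Y$ count the $v\in X$ with $g(v)<q\,y_j(v)$, and let $\mu$ be its mean. For a sum of $\lambda$-wise independent variables in $[0,1]$, with $\lambda\ge4$ even, Bellare and Rompel~\cite{br} prove
\[
\Pr[\,|Y-\mu|\ge a\,]\le 8\left(\frac{\lambda\mu+\lambda^2}{a^2}\right)^{\lambda/2}.
\]
For $a=\max\{\mu,L\}$ this is at most $8\cdot2^{-\lambda}\le 8n^{-10}$. There are $O(n^3\log n)$ pairs $(X,j)$. So with probability at least $1/2$ we have $|Y-\mu|<\max\{\mu,L\}$ for all of them.

Part (b) follows because $\mu\le 2^{j+1}L\,\omega(X)/W$. For (a), suppose $\omega(X)>W/2^j$. If some $v\in X$ has $y_j(v)\ge1$, then $v\in R_j$. Otherwise $\mu\ge L$, and hence $Y>0$.
\end{proof}

Until the proof of Theorem~\ref{th:main} we assume that (a) and (b) hold. Let $E_j$ be the envelope of $R_j$ and $M_j$ its diagram. Taking $X=V$ in (b) shows that $M_j$ has size $O(2^jL)$.

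The cap above $E_i$ at a point $x$ contains no member of $R_i$. Combining (a) and (b), we get the following for all $x\in D$ and $i<j\le J$:
\begin{equation}\label{eq:cap}
\omega(\{v:h_v(x)>E_i(x)\})\le W/2^i,\qquad |\{v\in R_j:h_v(x)>E_i(x)\}|=O(2^{j-i}L).
\end{equation}

\subsection{The tree of cells}

The root has level $0$. We maintain the invariant that the floor of a cell of level $j$ coincides with $E_j$ on that cell. A cell $\tau$ of level $j<J-1$ is refined by
\[
R(\tau)=K^+(\tau)\cap R_{j+1}.
\]
On $\tau$, the envelope of $R(\tau)$ is $E_{j+1}$, so the invariant is preserved. The cells of level $J-1$ are the leaves. For them $R(\tau)=K^+(\tau)$, and we find the facets by computing the diagram of this set in the workspace. By~\eqref{eq:cap}, every cell of level $j$ satisfies
\begin{equation}\label{eq:cell}
m(\tau)\le 4W/2^j\qquad\text{and}\qquad |R(\tau)|=O(L).
\end{equation}

The next lemma is the main step. Cuts made at early levels are never removed, so we have to show that they do not multiply.

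\begin{lemma}\label{lem:count}
For $1\le j\le J-1$, the number of cells of level $j$ is $O(j^2\,2^jL^3)$.
\end{lemma}
\begin{proof}
The \emph{rails} of level $0$ are the sides of $D$. For $i\ge1$, the rails of level $i$ are the edges of $M_i$, so there are $O(2^iL)$ of them. The walls of level $i$ are those drawn when the cells of level $i$ are created. By induction, each side of a cell of level $j$ is contained in one rail or wall of level at most $j$. A side that is not vertical is contained in a rail.

Let $\sigma$ be a rail or wall of level $i<j$. Then $E_i$ is affine on $\sigma$. A function that exceeds $E_i$ somewhere on $\sigma$ therefore does so at an endpoint. By~\eqref{eq:cap}, only $O(2^{j-i}L)$ members of $R_j$ do this. So the restriction of $E_j$ to $\sigma$ has $O(2^{j-i}L)$ breakpoints. We call these breakpoints and the two endpoints of $\sigma$ its \emph{$j$-marks}. The number of $j$-marks on all rails of levels below $j$ is
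\[
a_j=O\Big(\sum_{i<j}2^iL\cdot2^{j-i}L\Big)=O(j\,2^jL^2).
\]

A \emph{piece} is the intersection of an edge of $M_j$ with a cell of level $j-1$ whose interior it meets. Any point is an endpoint of at most three pieces. An endpoint of a piece is either a vertex of $M_j$ or a point on a side of the cell. In the second case, let $\sigma$ be the rail or wall that contains this side. The piece is not parallel to $\sigma$, so the two functions that define it have different slopes along $\sigma$. Both attain $E_j$ at the endpoint, which is therefore a $j$-mark of $\sigma$.

A wall of level $j$ starts at an endpoint of a piece that does not lie on a vertical side of its cell. Such an endpoint is a vertex of $M_j$ or a $j$-mark of a \emph{rail}, and it starts $O(1)$ walls. Marks on walls thus create no new walls. The number of walls of level $j$ is
\[
w_j=O(2^jL+a_j)=O(j\,2^jL^2).
\]
Consequently, the number of $j$-marks on all walls of levels below $j$ is
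\[
b_j=O\Big(\sum_{i<j}w_i\cdot2^{j-i}L\Big)=O(j^2\,2^jL^3).
\]

There are $O(2^jL+a_j+b_j)$ pieces. Each piece and each wall of level $j$ adds at most one region to the subdivision. So level $j$ has at most $O(j^2\,2^jL^3)$ more cells than level $j-1$, and summing over the levels proves the lemma.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Gamma$ be a graph of size $n$ with at most $k$ peaks, on a set $V\subset\R^3$ with no four coplanar points. The facets of $\conv V$ can be reported in $O(n\log^7 n)$ expected time using $O(k\log n)$ variables. In particular, these bounds hold for the convex hull of $k$ convex polyhedra in general position.
\end{theorem}
\begin{proof}
We traverse the tree depth first. For each cell on the current path, we store its record and the number of the child being visited. We also store the weights of the members of $Z(\tau)$. In Lemma~\ref{lem:child} these weights are either copied from the parent or computed during the enumeration. Hence we never scan the adjacency list of a vertex outside the conflict list.

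To move to the next child of a cell $\tau$ of level $j$, we proceed as follows.
\begin{enumerate}
\item Enumerate $K^+(\tau)$ and evaluate $g$ on its members, which gives $R(\tau)$.
\item Refine $\tau$ by $R(\tau)$, listing the children in a fixed order.
\item Compute the record of the next child by Lemma~\ref{lem:child}, and discard $R(\tau)$.
\end{enumerate}
By~\eqref{eq:cell} and the inequality $W/2^j\ge L$, these steps take $O(LW/2^j)$ time. The same bound covers the work at a leaf. By Lemma~\ref{lem:count}, the total time is
\[
O\Big(\sum_{j<J}(j+1)^2\,2^jL^3\cdot LW/2^j\Big)=O(J^3L^4W)=O(n\log^7 n).
\]
The records take $O(kJ)$ variables. The polynomial $g$ and the current set $R(\tau)$ take $O(L)$ more.

The output is correct for every choice of $g$, since Lemma~\ref{lem:net} was used only to bound time and space. We first run the algorithm without output, and abort if it exceeds either bound. After an expected constant number of trials we find a polynomial for which the run succeeds. We then repeat that run with output.
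\end{proof}

\textbf{Remark.} The proof uses the bound on the number of peaks only for directions in the interior of $D$. The downward directions are covered by five rectangles on the cube. So the lower hull can be reported within the same bounds if there are at most $k$ peaks in every generic downward direction.

\section{Faster algorithm for larger workspaces}\label{sec:large}

In this section $k$ is a constant, and $\Gamma$ is the disjoint union of the graphs of convex polyhedra $P_1,\dots,P_k$. By general position, their facets are triangles. We may assume that the parameter $p$ is larger than a suitable constant, and we put $r=\lceil\sqrt p\,\rceil$.

A cell is a leaf if $m(\tau)\le p$. Any other cell is refined by its floor together with $r$ independent random members of $K(\tau)$, each chosen with probability proportional to its weight. To draw them, we sort $r$ random numbers from $\{1,\dots,m(\tau)\}$ and enumerate $K(\tau)$ once.

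There are $O(r)$ children. Each is determined by at most five members of the sample, and it is also a child for every subsample that contains those members. The standard sampling bounds of Clarkson and Shor~\cite{cs} therefore apply, in the form given in~\cite{ams}, with each $v$ treated as $\omega(v)$ copies. They state that the sum of the sizes of the children has expectation $O(m(\tau))$, and that with probability at least $3/4$ every child has size $O(m(\tau)\log r/r)$. So there is a constant $c\ge2$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\sum_{\tau'}m(\tau')\le c\,m(\tau)\qquad\text{and}\qquad\max_{\tau'}m(\tau')\le m(\tau)/\sqrt r .
\end{equation}

Applying Lemma~\ref{lem:child} to each child would now cost $O(r\,m(\tau))$ time. The next lemma removes the factor $r$.

\begin{lemma}\label{lem:fast}
If $m(\tau)>p$, we can find a refinement that satisfies~\eqref{eq:good}, and the records of all its children, in $O(m(\tau))$ expected time with $O(r)$ variables.
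\end{lemma}
\begin{proof}
Draw a sample and refine $\tau$. Let $t$ be the floor of $\tau$. Fix a corner $y$ of $\tau$ and a polyhedron $P_i$ whose set $C$ of vertices in $\Kap(y,t)$ is not empty. There are at most $4k$ such sets.

We define an auxiliary polyhedron $B$ that has no vertices of high degree. First intersect $P_i$ with the halfspace in which the value at $y$ is at least $h_t(y)+\eta$. Then cut off each vertex $v\in C$ by a plane at depth $\eta'$. As the normal of this plane we take the sum of the outer normals of three fixed facets at $v$, which lies in the interior of the normal cone of $v$. Here $0<\eta'\ll\eta$ are sufficiently small, and we handle them symbolically.

The polyhedron $B$ has one vertex near $v$ on each edge incident to $v\in C$, and one vertex on the first cutting plane for each edge that leaves $C$. Thus it has $O(\omega(C))$ vertices, all of degree three. We do not store $B$. The neighbors of one of its vertices are found in constant time from the edge list of $P_i$.

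Sample $r$ vertices of $B$ uniformly and independently. For each corner $x$ of a child, start at the sampled vertex that is highest in direction $x^*$, and move to a higher neighbor as long as there is one. Since $B$ is convex, the walk ends at its highest vertex. In expectation, only $O(\omega(C)/r)$ vertices are higher than the starting one. All the walks together therefore take $O(r^2+\omega(C))=O(m(\tau))$ expected time. The walk for $x$ ends on an edge of $P_i$. We call the four vertices of the two facets at that edge \emph{candidates} for $x$. The members of $Z(\tau)$ are also candidates for $x$.

Let $F$ be the face of $P_i$ that is extreme in direction $x$. We claim that if $F$ has a vertex $v\in C$, then all vertices of $F$ are candidates. If $F=\{v\}$, the walk ends on an edge incident to $v$, because $\eta'$ is small. If $F$ is an edge or a facet, then $B$ has a vertex on an edge of $F$. The highest vertex of $B$ then lies on an edge of $F$, and the claim again follows.

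Now let $t'$ be the floor of a child with corner $x$, and suppose that the value of $F$ at $x$ is at least $h_{t'}(x)$. Then all vertices of $F$ lie in $K^+(\tau)$. If one of them lies in $K(\tau)$, it lies in one of the sets $C$, and the claim applies. Otherwise they all lie in $Z(\tau)$. In both cases they are all candidates. Hence the $O(1)$ candidates for $x$ tell us which of three cases holds for $P_i$.
\begin{itemize}
\item Its maximum at $x$ is below $h_{t'}(x)$. Then $P_i$ contributes nothing to the record at $x$.
\item Its maximum equals $h_{t'}(x)$. Then $P_i$ contributes exactly the vertices of $F$ to $Z(\tau')$.
\item Its maximum is larger. Then its peak is its highest candidate. Each of its vertices of value $h_{t'}(x)$ has a strictly higher neighbor, so we find these vertices while traversing the cap.
\end{itemize}

Finally, we traverse the caps of all children by Lemma~\ref{lem:cap}. This completes the records and computes the sizes. As soon as~\eqref{eq:good} is violated, we start again with a new sample. Each attempt takes $O(m(\tau))$ expected time, and it succeeds with probability at least $1/2$.
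\end{proof}

\begin{lemma}\label{lem:leaf}
The facets of a leaf $\tau$ can be found in $O(1+m(\tau))$ expected time with $O(p)$ variables.
\end{lemma}
\begin{proof}
For each set $C$ as above, we build in the workspace the part of $P_i$ in which the value at $y$ is at least $h_t(y)$. This involves only the edges and facets incident to $C$. With a hash table on their indices, it takes $O(\omega(C))$ expected time.

The convex hull of two convex polyhedra can be computed in linear time~\cite{chazelle}. So in $O(1+m(\tau))$ time we obtain the hull $Q$ of these $O(1)$ polyhedra and of $Z(\tau)$. We have $K^+(\tau)\subseteq Q\subseteq\conv V$. For $x\in\tau$, the face of $\conv V$ in direction $x$ has all its vertices in $K^+(\tau)$, so it is also the face of $Q$ in that direction. We therefore read off the facets of $Q$ whose normals lie in $\tau$.
\end{proof}

\begin{theorem}\label{th:trade}
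For any $2\le p\le n$, the convex hull of a constant number of convex polyhedra in general position can be reported in $O(n^{1+O(1/\log p)})$ expected time using $O(p\log_p n)$ variables. In particular, for any fixed $\varepsilon>0$, it can be reported in $O(n)$ expected time using $O(n^\varepsilon)$ variables.
\end{theorem}
\begin{proof}
By~\eqref{eq:good}, the tree has depth $O(\log_p n)$, and the cells of depth $d$ have total size at most $c^dW$. By Lemmas~\ref{lem:fast} and~\ref{lem:leaf}, each cell takes expected time proportional to its size, plus a constant that we charge to its parent. The total is $O(n\,c^{O(\log_p n)})=O(n^{1+O(1/\log p)})$. We store $O(r)$ variables for each cell on the current path, and $O(p)$ at a leaf. For the last statement, take $p=\lceil n^\varepsilon\rceil$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The bounds in this section hold for arbitrary randomized algorithms that use $S\ge\log n$ bits of workspace and succeed with probability at least $2/3$. By Markov's inequality, they also hold for the expected time of algorithms that never err. We charge only for reading a word of the input, which we call a \emph{probe}, and for writing to the output.

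Both proofs have the same outline~\cite{bc}. Suppose that an algorithm takes $T\le n^2$ steps. We choose a distribution of inputs and fix the random bits so that the algorithm succeeds on at least $2/3$ of the distribution. We then divide its run into \emph{stages} of a fixed number of probes. A stage starts in one of $2^{O(S)}$ configurations, counting the clock as part of the configuration. We bound the probability that a stage makes much progress from a fixed configuration, and take a union bound over the configurations.

\subsection{The dependence on $k$}

\begin{theorem}\label{th:lowhull}
Let $2\le k\le n/10$. Reporting the convex hull of $k$ convex polyhedra of total size $n$ with $S$ bits of workspace takes $\Omega(n\sqrt{k/S})$ time.
\end{theorem}
\begin{proof}
We may assume that $k/S$ exceeds a large constant, since otherwise the size of the output gives the bound. Choose $\ell\ge4$ with $\nu=k\ell=\Theta(n)$, and let $\gamma(s)=(s,s^2,s^3)$. Let $\pi_1,\dots,\pi_\ell$ be independent random permutations of $\{1,\dots,k\}$. The polyhedron $P_i$ is the convex hull of the points
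\[
\gamma\big((b-1)k+\pi_b(i)\big),\qquad b=1,\dots,\ell .
\]
We call $b$ the \emph{block} of the point. No four of these points are coplanar.

Each $P_i$ is a cyclic polytope, and its edge list does not depend on the permutations. So a probe reveals at most one value $\pi_b(i)$. The hull of the union is a cyclic polytope too, and every pair $\gamma(s),\gamma(s+1)$ lies on one of its facets. Call such a pair \emph{close} if both points are in the same block. There are $\ell(k-1)\ge\nu/2$ close pairs.

Modify the algorithm so that it probes the three vertices of each facet just before reporting it. This changes its time and space by constant factors. Use stages of $q=\lfloor\sqrt{kS}\rfloor\le k/2$ probes. A probe is a \emph{hit} if it reads a point for the first time in the stage, and this point forms a close pair with a point read earlier in the stage.

Fix the starting configuration. Given the earlier answers in the stage, a new value is uniform among at least $k/2$ possibilities, of which at most $2q$ give a hit. The probability of at least $h$ hits is thus at most
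\[
\binom qh\Big(\frac{4q}{k}\Big)^h\le\Big(\frac{4eS}{h}\Big)^h .
\]
Take $h$ to be a large constant times $S$. By the union bound, with probability at least $9/10$ every stage has fewer than $h$ hits. Hence there is an input on which this holds and the output is correct.

A hit completes at most two close pairs. At most one facet has its three probes split by any given boundary between stages. So each stage accounts for $O(S)$ close pairs, and there are $\Omega(n/S)$ stages. This gives $T=\Omega(nq/S)=\Omega(n\sqrt{k/S})$.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:lowhull} show that, up to polylogarithmic factors, a workspace of $k$ variables is necessary and sufficient for near-linear time.

\subsection{Queues, deques and trees}

A binary tree is listed in breadth-first order by a linear-time algorithm that uses one queue and $O(1)$ other variables. As in the triangulation algorithm of~\cite{stack}, the output is produced during the run. A deque or a search tree can play the role of the queue. A compression technique for any of these structures with the guarantees of~\cite{stack} would thus solve the problem in $O(n^{1+\varepsilon})$ time with $O(\log n)$ variables. This is impossible.

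\begin{theorem}\label{th:queue}
Listing the nodes of an $n$-node binary tree in breadth-first order with $S$ bits of workspace takes $\Omega(n^2/S)$ time, even if every node has pointers to its parent and its children.
\end{theorem}
\begin{proof}
We may assume that $n/S$ exceeds a large constant. Let $r=\Theta(S)$ be a power of two that is at least a large constant times $S$. Let $\ell=\Theta(n/r)$ be a multiple of $8$.

A \emph{strand} has nodes $a_1,b_1,\dots,a_\ell,b_\ell,a_{\ell+1}$ and depends on random bits $z_1,\dots,z_\ell$. The node $b_i$ is the left child of $a_i$. The node $a_{i+1}$ is the right child of $a_i$ if $z_i=0$, and the right child of $b_i$ if $z_i=1$. Take $r$ independent strands, and identify their first nodes with the leaves of a complete binary tree. A path above the root pads the tree to $n$ nodes. All nodes have fixed addresses, so each pointer depends on at most one random bit.

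We measure depth from the first nodes of the strands. Then $a_i$ has depth $i-1+z_1+\dots+z_{i-1}$, and $b_i$ is one level deeper. Call a depth $d$ \emph{deep} if $\ell/2\le d\le\ell$. Every strand has a node at each deep level. Such a node has $i-1\ge\ell/8$, so its depth depends on each of the first $\ell/8$ bits of its strand.

Use stages of $q=r\ell/16$ probes. Fix a starting configuration, a deep level $d$, and a position $o\le n$ in the output of the stage. Condition on the answers to the probes, which determine that output. For at least $r/2$ strands, one of the first $\ell/8$ bits has not been read.

Suppose that the stage writes all of level $d$, starting at position $o$. Then, for every strand, its first node written from position $o$ onwards has depth $d$. For a strand with an unread bit as above, this has probability at most $1/2$. The unread bits of different strands are independent, so the event has probability at most $2^{-r/2}$.

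There are $2^{O(S)}$ choices of the configuration, $d$ and $o$. By the choice of $r$, there is an input on which the output is correct and no stage writes a whole deep level. Some stage then ends in the middle of each deep level. Hence $T\ge q\ell/2=\Omega(r\ell^2)=\Omega(n^2/S)$.
\end{proof}

The bound is tight up to a logarithmic factor. With $O(s)$ variables, one traversal of the tree can select the next $s$ nodes in order of depth and preorder number. This gives $O(n^2/s+n\log s)$ time.

\section{Applications}\label{sec:app}

\subsection{Intersection of convex polyhedra}

Here general position means that no four facet planes have a common point, even at infinity. We report each vertex of the intersection as a triple of facets, or state that the intersection has no interior.

\begin{theorem}\label{th:int}
The intersection of $k$ convex polyhedra in general position, of total size $n$, can be reported in $O(n\log^7 n)$ expected time using $O(k\log n)$ variables. For constant $k$ and any $2\le p\le n$, it can be reported in $O(n^{1+O(1/\log p)})$ expected time using $O(p\log_p n)$ variables.
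\end{theorem}
\begin{proof}
Write the facet inequalities as $\langle a_f,o\rangle\le b_f$. We maximize $\xi$ subject to $\langle a_f,o\rangle+\xi\le b_f$ for all $f$. A linear program in fixed dimension can be solved from read-only memory in $O(n)$ expected time with $O(\log n)$ variables~\cite{cc}. If the optimum is not positive, the intersection has no interior. Otherwise we obtain a point $o$ in the interior of all the polyhedra.

Map each facet $f$ to the point $a_f/(b_f-\langle a_f,o\rangle)$. The images of the facets of one polyhedron are the vertices of its polar with respect to $o$. We can read the edge list of the polar from that of the polyhedron in constant time per access. No four of the image points are coplanar, and the vertices of the intersection correspond to the facets of their convex hull. Now apply Theorem~\ref{th:main} or Theorem~\ref{th:trade}.
\end{proof}

\subsection{Merging Voronoi diagrams}

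In the remaining applications, no three sites are collinear and no four are cocircular. We report the Delaunay triangles or, equivalently, the Voronoi vertices. Lift each site $(s_1,s_2)$ to $(s_1,s_2,s_1^2+s_2^2)$. The Delaunay triangles are the facets of the lower hull of the lifted sites. A downward direction orders the lifted sites by their distance to some point of the plane, with the nearest site highest.

\begin{theorem}\label{th:vor}
Given the Voronoi diagrams of $k$ disjoint sets with $n$ sites in total, the Voronoi diagram of their union can be reported in $O(n\log^7 n)$ expected time using $O(k\log n)$ variables.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the union of the $k$ Delaunay graphs, which we read from the diagrams. If a point lies outside the Voronoi region of a site, it is closer to one of the neighbors of that site. Each of the $k$ graphs therefore has one peak in every generic downward direction. Apply the remark after Theorem~\ref{th:main}.
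\end{proof}

\subsection{Repairing a triangulation}

An interior edge of a triangulation is \emph{illegal} if the circumcircle of one incident triangle contains the third vertex of the other. Equivalently, the lifted triangulation is not convex along that edge.

\begin{theorem}\label{th:rep}
Given a triangulation of $n$ sites that has $r$ illegal edges, their Delaunay triangulation can be reported in $O(n\log^7 n)$ expected time using $O((r+1)\log n)$ variables.
\end{theorem}
\begin{proof}
We show that the triangulation has at most $2r+1$ peaks in every generic downward direction. Let $f$ be the value in that direction, interpolated linearly over each triangle. It is concave across every legal edge.

Insert the vertices in decreasing order of $f$. Each peak creates a new component. Any other vertex $v$ joins at most $c_v$ components, where $c_v$ is the number of maximal runs of consecutive higher neighbors around $v$. The graph is connected, so the number of peaks is at most $1+\sum(c_v-1)$, where the sum is over the other vertices.

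Two consecutive runs are separated by a wedge at $v$. It is bounded by two edges along which $f$ increases, and it contains an edge along which $f$ decreases. If its angle is less than $\pi$, then $f$ is not concave on the wedge, so one of the edges inside it is illegal. An interior vertex with $c_v\ge2$ has $c_v$ such wedges, and at most one of them has angle $\pi$ or more. A hull vertex has $c_v-1$ wedges, all of angle less than $\pi$.

Thus $v$ is incident to at least $c_v-1$ illegal edges, and the sum is at most $2r$. Apply the remark after Theorem~\ref{th:main}.
\end{proof}

\section{Conclusions}

The compressed stack has no general analogue for queues, deques or search trees. Conflict lists, however, can be compressed when the input carries a graph with few peaks. This gives near-linear time with a logarithmic number of variables for intersecting two convex polyhedra and for merging two Voronoi diagrams.

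Our algorithms are randomized and assume general position. We have not tried to optimize the exponent of the logarithm in Theorem~\ref{th:main}, and we do not know whether $O(n\log n)$ time is possible with $O(1)$ variables for two polyhedra. The technique does not cover graphs with many peaks, such as the boundary of a simple polygon. Nor does it cover the hull of an arbitrary subset of the vertices of a polyhedron~\cite{cm}, where a cap may contain many vertices outside the subset.

\end{document}
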